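\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dc}{D_{\mathrm{c}}}
\newcommand{\Ds}{D_{\mathrm{s}}}
\newcommand{\Ec}{E_{\mathrm{c}}}
\newcommand{\Es}{E_{\mathrm{s}}}
\newcommand{\bc}{\beta_{\mathrm{c}}}
\newcommand{\bs}{\beta_{\mathrm{s}}}
\newcommand{\sasoglu}{{\c S}a{\c s}o{\u g}lu}

\title{Source and Channel Polarization over Finite Abelian Groups and the Role of Additivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Polarization by an arbitrary additive kernel, that is, an automorphism of $A^\ell$ for a finite Abelian group $A$, is studied.
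Finitely checkable necessary and sufficient conditions are given for two-level polarization and for multilevel polarization of all sources.
They contain the theorem of Mori and Tanaka on matrices over finite fields as a special case.
Whenever polarization of either kind occurs, all but a polynomially small fraction of the synthesized sources are polarized to stretched-exponential accuracy, with optimal exponents in the accuracy.
Additivity cannot be removed from these results.
Every algebraic number in $(0,1)$ is an isolated polarization level of some non-additive kernel, and there is a kernel which polarizes every source although, for some channel, all entropies at blocklength $N$ remain $\Omega(1/\log N)$.
\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{r{\i}kan's} polar codes rest on the fact that recursive application of a $2\times2$ binary matrix turns any binary source or channel into almost deterministic and almost uniform ones~\cite{arikan}.
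The matrices with this property were determined by Korada et al.\ for the binary field~\cite{ksu}.
After the extension of polarization to prime fields by \sasoglu\ et al.~\cite{sta}, Mori and Tanaka proved that a matrix over a field $\mathbb{F}_q$ of characteristic $p$, with a non-identity standard form $\bar G$, polarizes every source if and only if $\mathbb{F}_p(\bar G)=\mathbb{F}_q$~\cite[Theorem~14]{mt}.
Over groups and quasigroups, Ar{\i}kan's transform gives a weaker, multilevel polarization~\cite{pb,sp,nt}.
Nasser characterized the multilevel polarizing kernels of the form $(u_0,u_1)\mapsto(u_0*u_1,u_1)$, and asked for a characterization of general kernels~\cite{nasser}.
On the quantitative side, a polynomially small unpolarized fraction was obtained for Ar{\i}kan's matrix in~\cite{gx,hau}, and for all polarizing matrices over prime fields by B{\l}asiok et al.~\cite{bgnrs}.
Wang studies the speed over general finite fields~\cite{wang}.

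This paper makes three contributions.
First, we characterize both two-level and multilevel polarization for all additive kernels over all finite Abelian groups (Theorem~\ref{thm:main}).
This class includes matrices over finite rings and all $\mathbb{F}_p$-linear kernels on $\mathbb{F}_{p^m}$.
Such a kernel need not have a triangular form, on which the proofs in~\cite{ksu,mt} rely, and its behavior is not determined by its chain of subcodes.
Second, we show that polarization of either kind is automatically polynomially fast, uniformly in the source, and we determine the optimal exponents of its accuracy (Theorem~\ref{thm:speed}).
In particular, every matrix over a finite field with a non-identity standard form yields a polynomial gap to capacity, even when the condition of Mori and Tanaka fails.
(No novelty is claimed for the speed of two-level polarization by matrices over a field.)
Third, we show that non-additive kernels behave in an essentially different way (Theorem~\ref{thm:nonadd}).
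They can polarize slowly, and whether they polarize can depend on the real roots of a prescribed integer polynomial.

Several tools are taken from earlier work.
The description of polarization by Blackwell measures follows~\cite{gr,nasser2}, and subgroup erasure channels appear in~\cite{nt,sif}.
Our key inequality, Lemma~\ref{lem:reveal}, is an analogue of the Moore--Shannon inequality~\cite{ms}.
It combines the device of revealing a random set of symbols~\cite{montanari} with a use of the Efron--Stein method similar to that of Reeves and Pfister for Reed--Muller codes~\cite{rp}.
The passage from local to global bounds on the speed follows the pattern of~\cite{at,gx,bgnrs}.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:polar} describes the polarization process of an arbitrary kernel.
The main theorem is stated in Section~\ref{sec:main}.
Section~\ref{sec:param} introduces two parameters, which are used in its proof in Section~\ref{sec:proof} and in the analysis of the speed in Section~\ref{sec:speed}.
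Section~\ref{sec:standard} specializes the results to triangular kernels, Section~\ref{sec:nonadd} treats non-additive kernels, and Section~\ref{sec:sum} gives a summary.

\section{Preliminaries}\label{sec:prelim}
Let $A$ be a set of size $q\ge2$, and let $\Delta_q$ be the simplex of probability vectors on $A$.
The symbol $\log$ denotes the logarithm to the base $q$, and $u_0^{i}$ denotes $(u_0,\dotsc,u_i)$.
A \emph{source} is a random pair $(X,Y)$ with $X$ in $A$ and $Y$ in a standard Borel space.
It is a \emph{channel} if $X$ is uniform.
We identify a source with its Blackwell measure $\mu$, which is the law of the a posteriori distribution $p=P_{X\mid Y}(\cdot\mid Y)\in\Delta_q$.
The sources then form the space $\mathcal{P}$ of probability measures on $\Delta_q$, which is compact and metrizable in the weak topology.
The entropy $H(\mu):=H(X\mid Y)\in[0,1]$ is continuous on $\mathcal{P}$.

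We use the Efron--Stein decomposition~\cite{es} in the following form.
A square-integrable vector-valued function $f$ of independent variables $\xi_0,\dotsc,\xi_{N-1}$ is an orthogonal sum $\sum_Jf_J$ over the subsets $J$ of $\{0,\dotsc,N-1\}$, such that $\E[f\mid(\xi_j)_{j\in I}]=\sum_{J\subseteq I}f_J$ for every $I$.

\section{Source and channel polarization}\label{sec:polar}
\subsection{Polarization process}
A \emph{kernel} is a bijection $G$ of $A^\ell$, where $\ell\ge2$.
Its inverse is denoted by $F=(F_0,\dotsc,F_{\ell-1})$.

\begin{definition}[Basic transform]
Take independent copies $(X_j,Y_j)$, $0\le j<\ell$, of a source $\mu$, and put $U_0^{\ell-1}:=F(X_0^{\ell-1})$.
The source $(U_i,(U_0^{i-1},Y_0^{\ell-1}))$ is denoted by $\mu^{(i)}$.
For a word $w=b_1\dotsm b_n$ over $\{0,\dotsc,\ell-1\}$, let $\mu^w:=\mu^{(b_1)\dotsm(b_n)}$.
\end{definition}

Throughout, $N$ stands for $\ell^n$, where $n$ is the length of the word under consideration.
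Let $B_1,B_2,\dotsc$ be independent uniform letters, and put $\mu_n:=\mu^{B_1\dotsm B_n}$ and $H_n:=H(\mu_n)$.
The chain rule gives $\sum_iH(\mu^{(i)})=\ell H(\mu)$.
Thus $H_n$ is a bounded martingale, and has an almost sure limit $H_\infty$.

\begin{definition}[Polarization]
A source is \emph{polarized} by $G$ if $H_\infty\in\{0,1\}$ almost surely.
\end{definition}

\subsection{Minimal sets}
The maps $\mu\mapsto\mu^{(i)}$ are well defined and continuous on $\mathcal{P}$.
To see this, extend a continuous function $f$ on $\Delta_q$ to a positively homogeneous function of degree one on $\mathbb{R}_{\ge0}^q$.
Then
\[
\int f\,\mathrm{d}\mu^{(i)}=\E\sum_{u_0^{i-1}}f\Bigl(\bigl[\Pr(U_0^i=u_0^i\mid Y_0^{\ell-1})\bigr]_{u_i\in A}\Bigr),
\]
and the sum is a continuous function of $\ell$ independent vectors with law $\mu$.

We call a set $M\subseteq\mathcal{P}$ \emph{invariant} if it is non-empty and closed and contains $\mu^{(i)}$ for all $\mu\in M$ and all $i$.
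It is \emph{minimal} if, in addition, it has no invariant proper subset.
By compactness and Zorn's lemma, every invariant set contains a minimal set.
A minimal set which meets an invariant set is contained in it.

\begin{lemma}\label{lem:min}
The following hold for every kernel.
\begin{itemize}
\item[(a)] Let $\varphi$ be continuous on a minimal set $M$. If $\sum_i\varphi(\mu^{(i)})\le\ell\varphi(\mu)$ throughout $M$, or if the reverse inequality holds throughout $M$, then $\varphi$ is constant on $M$. In particular, $H$ has a constant value $H(M)$ on $M$.
\item[(b)] Almost surely, the set of limit points of $(\mu_n)$ contains a minimal set $M$, and hence $H_\infty=H(M)$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
In (a), the minimizers, respectively the maximizers, of $\varphi$ form an invariant set.
For (b), let $O$ belong to a countable base of $\mathcal{P}$ and let $i$ be a letter.
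By the conditional Borel--Cantelli lemma, almost surely, if $\mu_n\in O$ infinitely often, then $\mu_n\in O$ and $B_{n+1}=i$ hold together infinitely often.
By continuity, $\nu^{(i)}$ is then a limit point whenever $\nu$ is, so that the limit points form an invariant set.
\end{IEEEproof}

\section{Stable subgroups and main theorem}\label{sec:main}
From here through Section~\ref{sec:standard}, $A$ is an Abelian group and $G$ is \emph{additive}, that is, an automorphism of $A^\ell$.
The trivial subgroup is written as $0$.

\begin{definition}[Multilevel polarization]
For a subgroup $K$ of $A$, a source is a \emph{$K$-coset source} if $p$ is almost surely uniform on a coset of $K$.
It is a \emph{coset source} if this holds for some $K$.
The kernel $G$ is \emph{multilevel polarizing} if, for every source, almost surely all limit points of $(\mu_n)$ are coset sources.
\end{definition}

For a letter $i$, let $C_i:=\{x\in A^\ell\mid F_0(x)=\dots=F_{i-1}(x)=0\}$.
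We extend $F_i$ and $C_i$ to words as follows.
Divide a vector $x$ of length $\ell^{|w|+|w'|}$ into consecutive blocks $x^k$ of length $\ell^{|w|}$, and let $x':=(F_w(x^k))_k$.
Then $F_{ww'}(x):=F_{w'}(x')$, and $x\in C_{ww'}$ means that every $x^k$ is in $C_w$ and that $x'\in C_{w'}$.
For the empty word, $F_w$ is the identity and $C_w=A$.
By induction, $\mu^w$ is the source
\begin{equation}\label{eq:synth}
\bigl(F_w(X_0^{N-1}),\ (X_0^{N-1}+C_w,\ Y_0^{N-1})\bigr).
\end{equation}
For subgroups $K_0,\dotsc,K_{N-1}$ of $A$, define
\[
[K_0,\dotsc,K_{N-1}]_w:=F_w\bigl(C_w\cap(K_0\times\dots\times K_{N-1})\bigr).
\]
This subgroup is monotone in each argument.
The operation $[\,\cdot\,]_{ww'}$ is obtained by applying $[\,\cdot\,]_w$ to each block and $[\,\cdot\,]_{w'}$ to the results.
If the a posteriori distribution of each $X_j$ is uniform on a coset of $K_j$, then that of~\eqref{eq:synth} is uniform on a coset of $[K_0,\dotsc,K_{N-1}]_w$.
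In particular, the transform of a $K$-coset source is a $K^w$-coset source, where $K^w:=[K,\dotsc,K]_w$, and the coset sources form an invariant set.
For a single letter we write $K^{(i)}$.
These groups are the successive quotients of the chain $C_i\cap K^\ell$, so that
\begin{equation}\label{eq:order}
|C_i\cap K^\ell|=\prod_{j=i}^{\ell-1}|K^{(j)}|,\qquad |K|^\ell=\prod_{j=0}^{\ell-1}|K^{(j)}|.
\end{equation}

\begin{definition}[Stable subgroup]
A subgroup $K$ is \emph{stable} if $|K^w|=|K|$ for every word $w$.
\end{definition}
The subgroups $0$ and $A$ are stable, and $K^w$ is stable whenever $K$ is.

\begin{definition}[Partial distances]
For a set $J$ of positions and subgroups $K$ and $L$, let $K^w_{J,L}:=[K_0,\dotsc,K_{N-1}]_w$, where $K_j=L$ for $j\in J$ and $K_j=K$ otherwise.
For stable $K$, put
\[
\Dc(K,w):=\min\{|J|\mid K^w_{J,A}\ne K^w\},\qquad
\Ds(K,w):=\min\{|J|\mid K^w_{J,0}\ne K^w\},
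\]
with $\min\emptyset=\infty$.
Their minima over all stable $K$ are denoted by $\Dc(w)$ and $\Ds(w)$.
\end{definition}
Both $\Dc(w)$ and $\Ds(w)$ lie in $[1,N]$.
Note that $\Dc(0,w)$ is the usual partial distance, namely the least Hamming weight of an $x\in C_w$ with $F_w(x)\ne0$.

\begin{lemma}\label{lem:super}
For $D\in\{\Dc,\Ds\}$ and stable $K$, one has $D(K,ww')\ge D(K,w)D(K^w,w')$.
Consequently $D(ww')\ge D(w)D(w')$.
\end{lemma}
\begin{IEEEproof}
Let $L=A$ for $\Dc$ and $L=0$ for $\Ds$, and let $|J|<D(K,w)D(K^w,w')$.
The set $J'$ of blocks containing at least $D(K,w)$ elements of $J$ has fewer than $D(K^w,w')$ elements.
Every other block yields $K^w$.
By monotonicity, $K^{ww'}_{J,L}$ lies between $K^{ww'}$ and $(K^w)^{w'}_{J',L}=K^{ww'}$.
\end{IEEEproof}

\begin{theorem}\label{thm:main}
For an additive kernel $G$ over a finite Abelian group $A$, the following are equivalent.
\begin{itemize}
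\item[(m1)] $G$ is multilevel polarizing.
\item[(m2)] There is a finite set which contains $H_\infty$ almost surely for every channel.
\item[(m3)] $\Dc(w)\ge2$ for some word $w$.
\end{itemize}
Furthermore, every source is polarized by $G$ if and only if $0$ and $A$ are the only stable subgroups and $\Dc(0,w)\ge2$ for some word $w$.
\end{theorem}

\begin{remark}
These conditions can be checked in finitely many steps.
Stability concerns the maps $K\mapsto K^{(i)}$ on the finite set of subgroups.
Whether $\Dc(K,w)=1$ is determined by $K^w$ together with the set of subgroups $\{K^w_{\{j\},A}\mid 0\le j<N\}$.
These data take finitely many values, and the data for $w$ determine those for $wi$.
\end{remark}

\begin{remark}
Single letters do not suffice.
Let $A=\mathbb{F}_2^2$ and $\ell=2$, write $x_j=(a_j,b_j)$, and consider the two kernels with inverses
\[
x\mapsto\bigl((a_0,a_1),(b_0,b_1)\bigr),\qquad
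x\mapsto\bigl((a_0+a_1,a_1),(b_0+b_1,b_1)\bigr).
\]
They have the same subcodes $C_i$, and $\Dc(0,i)=1$ for both letters $i$.
Neither has a stable subgroup $K$ of order two, since $K^{(0)}\in\{0,A\}$.
The first kernel only permutes bits, and so violates (m3).
For the second, a non-zero value of $F_0$ on a vector of weight one has first bit $1$, which gives $\Dc(0,01)\ge2$.
Hence the second kernel polarizes every source.
\end{remark}

\section{Bhattacharyya parameter and total variation distance}\label{sec:param}
For a subgroup $K$, let $p_K(x):=|K|^{-1}\sum_{k\in K}p(x+k)$.

\begin{definition}
For $d\in A$ and a subgroup $K$, let
\[
Z_d(\mu):=\E\sum_{x\in A}\sqrt{p(x)p(x+d)},\qquad
Z^K(\mu):=\max_{d\notin K}Z_d(\mu),\qquad
T^K(\mu):=\tfrac12\E\|p-p_K\|_1,
\]
with $Z^A:=0$.
\end{definition}
These are continuous functions with values in $[0,1]$.
The equality $Z^K=0$ says that $p$ is supported on one coset of $K$, and $T^K=0$ says that $p$ is invariant under translation by $K$.
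Thus both vanish exactly on the $K$-coset sources.

\begin{lemma}\label{lem:ZT}
For every source $\mu$, stable subgroup $K$ and word $w$,
\begin{gather}
-2qT^K(\mu)\le H(\mu)-\log|K|\le2qZ^K(\mu),\label{eq:HZT}\\
Z^{K^w}(\mu^w)\le q^{2N}Z^K(\mu)^{\Dc(w)},\qquad
T^{K^w}(\mu^w)\le q^{2N}T^K(\mu)^{\Ds(w)}.\label{eq:rec}
\end{gather}
\end{lemma}
Appendix~\ref{app:ZT} contains the proof.

\section{Proof of the main theorem}\label{sec:proof}
\subsection{Sketch}
The implication (m1)$\Rightarrow$(m2) is immediate, since a $K$-coset source has entropy $\log|K|$.
In Section~\ref{sec:nec}, erasure channels are used to show (m2)$\Rightarrow$(m3).
In Section~\ref{sec:suf}, we show that under (m3) all minimal sets consist of coset sources.
The reason is that any other minimal set would give rise to another such set with smaller entropy, whereas (m3) forces the smallest entropy of such sets to be attained.
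The remaining assertions are deduced from this fact.

\subsection{Necessity}\label{sec:nec}
Let $K$ be stable, $L\in\{0,A\}$ and $\epsilon\in(0,1)$.
The \emph{$(K,L,\epsilon)$-erasure channel} $\mu$ outputs the coset $X+L$ with probability $\epsilon$, and the coset $X+K$ otherwise.
The a posteriori distribution of $\mu^w$ is uniform on a coset of the random subgroup $R:=K^w_{J,L}$, where $J$ contains each position independently with probability $\epsilon$.
Thus $H(\mu^w)=\E\log|R|$.
We have $R\supseteq K^w$ if $L=A$, and $R\subseteq K^w$ if $L=0$.
Hence $H(\mu^w)-\log|K|$ is non-negative for all $w$ or non-positive for all $w$, and
\begin{equation}\label{eq:test}
\bigl|H(\mu^w)-\log|K|\bigr|\ge\Pr(R\ne K^w)\log2,\qquad
\E\bigl|H_n-\log|K|\bigr|=\bigl|H_0-\log|K|\bigr|\le\epsilon.
\end{equation}
Let $D=\Dc$ if $L=A$, and $D=\Ds$ if $L=0$.
Monotonicity gives
\begin{equation}\label{eq:test2}
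\Pr(R\ne K^w)\ge\epsilon^{D(K,w)}.
\end{equation}

\begin{lemma}\label{lem:nec}
Under (m2), there is a word $w$ with $\Dc(w)\ge2$ and $\Ds(w)\ge2$.
\end{lemma}
\begin{IEEEproof}
Suppose that $D(K,w)=1$ for all $w$, for some stable $K$ and some $D\in\{\Dc,\Ds\}$.
By~\eqref{eq:test} and~\eqref{eq:test2}, the corresponding erasure channel satisfies
$\epsilon\log2\le|H_\infty-\log|K||\le\epsilon$ with positive probability.
As $\epsilon$ is arbitrary, this contradicts (m2).

Now go through the finitely many pairs $(K,D)$.
At each step, append to the current word $w$ a word $w'$ with $D(K^w,w')\ge2$.
By Lemma~\ref{lem:super}, the final word has the required property.
\end{IEEEproof}

\subsection{Sufficiency}\label{sec:suf}
The \emph{centered a posteriori distribution} of a source is the random vector $\pi:=[P_{X\mid Y}(X+a\mid Y)]_{a\in A}$.
Its standard deviation is denoted by
\[
\sigma(\mu):=\bigl(\E\|\pi-\E\pi\|_2^2\bigr)^{1/2}.
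\]

\begin{lemma}\label{lem:sigma}
The function $\sigma$ is continuous, and vanishes exactly on the coset sources.
\end{lemma}
\begin{IEEEproof}
Continuity follows from $\E f(\pi)=\E\sum_xp(x)f(p(x+\cdot))$.
For a $K$-coset source, $\pi$ is the uniform distribution on $K$.
Conversely, let $\pi$ be almost surely a fixed vector $c$.
Then almost every $p$ satisfies $p(x+\cdot)=c$ for all $x$ in its support.
Therefore $c(0)>0$, and $c(a+\cdot)=c$ for every $a$ in the support of $c$.
Hence the support of $c$ equals the subgroup $K$ of translations fixing $c$, and $c$ is uniform on $K$.
\end{IEEEproof}

For $t\in(0,1)$, let $\mu[t]$ be the source obtained from $\mu$ by adding $X$ to the side information with probability $t$, independently of $(X,Y)$.
Its entropy is $(1-t)H(\mu)$.
The point of the next lemma is that its constants do not depend on the length of $w$.

\begin{lemma}\label{lem:reveal}
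Let $\eta:=H(\mu^w)-H(\mu[t]^w)$ and $\kappa:=2\ln q$. Then
\[
t\,\sigma(\mu^w)^2\le\kappa\eta,\qquad
\bigl|\sigma(\mu^w)-\sigma(\mu[t]^w)\bigr|\le\sqrt{\kappa\eta}.
\]
\end{lemma}
\begin{IEEEproof}
Realize both sources by~\eqref{eq:synth} with the same pairs $(X_j,Y_j)$, and let $S$ be the random set of revealed positions.
Let $\pi$ and $\pi'$ be the centered a posteriori distributions of $\mu^w$ and $\mu[t]^w$.
The second source has more side information about the same variable, so $\eta$ is the expected Kullback--Leibler divergence of $\pi'$ from $\pi$.
By Pinsker's inequality,
\begin{equation}\label{eq:pinsker}
\E\|\pi-\pi'\|_2^2\le\E\|\pi-\pi'\|_1^2\le\kappa\eta.
\end{equation}
The second assertion follows from the triangle inequality.

Let $\pi_j$ be the centered a posteriori distribution of $(X_j,Y_j)$.
These vectors are independent of each other and of $S$.
Since $F_w$ is additive,
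\[
\pi(a)=\frac{\sum_{z\in C_w,\,F_w(z)=a}\prod_j\pi_j(z_j)}{\sum_{z\in C_w}\prod_j\pi_j(z_j)}.
\]
The vector $\pi'$ is given by the same formula, with $\pi_j$ replaced by the point mass at $0$ for $j\in S$.
For fixed $S$, it is thus a function of $(\pi_j)_{j\notin S}$, and is no closer to $\pi$ in mean square than $\E[\pi\mid(\pi_j)_{j\notin S}]$ is.
With the Efron--Stein decomposition $\pi=\sum_Jf_J$, we obtain
\[
\E\|\pi-\pi'\|_2^2\ge\sum_J\Pr(J\cap S\ne\emptyset)\,\E\|f_J\|_2^2
\ge t\sum_{J\ne\emptyset}\E\|f_J\|_2^2=t\,\sigma(\mu^w)^2.
\]
Together with~\eqref{eq:pinsker}, this proves the first assertion.
\end{IEEEproof}

\begin{proposition}\label{prop:coset}
Under (m3), every element of a minimal set is a $K$-coset source for some stable $K$.
\end{proposition}
\begin{IEEEproof}
If a $K$-coset source lies in a minimal set, then $K$ is stable, because $H$ is constant on that set.
Call a minimal set \emph{exceptional} if it contains no coset source.
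Since the coset sources form an invariant set, it suffices to exclude exceptional sets.

We first show that for every exceptional $M$ there is an exceptional $M'$ with $H(M')<H(M)$.
By Lemma~\ref{lem:sigma}, $s:=\min_M\sigma$ is positive.
Fix $\mu\in M$ and $t\in(0,1)$ with $\kappa t<s^2$, and put
\[
\nu_n:=\mu[t]^{B_1\dotsm B_n},\qquad\eta_n:=H(M)-H(\nu_n).
\]
As $\mu_n\in M$, Lemma~\ref{lem:reveal} gives $\eta_n\ge ts^2/\kappa$ and $\sigma(\nu_n)\ge s-\sqrt{\kappa\eta_n}$.
The bounded martingale $\eta_n$ has mean $tH(M)\le t$, so its limit is at most $t$ with positive probability.
On that event, every limit point $\nu$ of $(\nu_n)$ satisfies
\[
H(\nu)\le H(M)-ts^2/\kappa,\qquad\sigma(\nu)\ge s-\sqrt{\kappa t}>0.
\]
Lemma~\ref{lem:min}(b) now provides $M'$.

Suppose that exceptional sets exist, and let $h$ be the infimum of their entropies.
We have just seen that it is not attained.
Choose exceptional sets $M_k$ with $H(M_k)\to h$.
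The set $\bigcap_m\overline{\bigcup_{k\ge m}M_k}$ is invariant, and $H=h$ on it.
A minimal subset of it is not exceptional, and therefore contains a $K$-coset source with $K$ stable and $\log|K|=h$.
By continuity, $Z^K$ takes arbitrarily small values on $\bigcup_kM_k$.

Let $w$ be as in (m3), and choose $k$ and $\nu\in M_k$ with $Z^K(\nu)<q^{-2N}$, where $N=\ell^{|w|}$.
By repeated use of~\eqref{eq:rec}, $Z^{K^v}(\nu^v)$ tends to $0$ along the words $v=w,ww,www,\dotsc$.
Since $\nu^v\in M_k$ and $|K^v|=|K|$, inequality~\eqref{eq:HZT} gives $H(M_k)\le h$, a contradiction.
\end{IEEEproof}

By Lemma~\ref{lem:min}(b) and Proposition~\ref{prop:coset}, (m3) implies that almost surely $H_\infty=\log|K|$ for a stable $K$.
This proves (m3)$\Rightarrow$(m2), and also the ``if'' part of the last assertion of Theorem~\ref{thm:main}.
Conversely, if every source is polarized, then (m2) and hence (m3) hold.
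Moreover, a stable $K$ must then be $0$ or $A$, because a $K$-coset source has $H_n=\log|K|$ for all $n$.

It remains to prove (m3)$\Rightarrow$(m1).
Define the continuous function
\[
\delta(\mu):=\min_{K\text{ stable}}\max\{Z^K(\mu),T^K(\mu)\},
\]
whose zeros are coset sources.
By the Borel--Cantelli lemma, the following bound gives $\delta(\mu_n)\to0$ almost surely, and so completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:rough}
Under (m3), there are $C,\rho>0$ such that $\Pr\bigl(\delta(\mu_n)>q^{-N^\rho}\bigr)\le CN^{-\rho}$ for every source and every $n$.
\end{lemma}
\begin{IEEEproof}
Since (m2) holds, Lemma~\ref{lem:nec} gives a word $w_0$ with $\Dc(w_0),\Ds(w_0)\ge2$.
Let $k:=|w_0|$, $c:=2\ell^k$ and $y:=-\log\delta\in[0,\infty]$.
By~\eqref{eq:rec},
\begin{equation}\label{eq:y}
y(\mu^w)\ge y(\mu)-c\quad\text{for }|w|\le k,\qquad y(\mu^{w_0})\ge2y(\mu)-c.
\end{equation}
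Choose $y_0>c$ so large that $\lambda:=(1-\ell^{-k}/2)/(1-c/y_0)<1$.
Let $\varphi:=\min\{1,y_0/y\}$, and let $Q\varphi(\mu)$ denote the average of $\varphi(\mu^w)$ over $|w|=k$.
Where $y\ge y_0$, \eqref{eq:y} gives $Q\varphi\le\lambda\varphi$.
Elsewhere, $Q\varphi\le1=\varphi$.
Hence $Q^m\varphi$ is non-increasing in $m$.

For any $\mu$, the closure of $\{\mu^w\}_w$ is invariant, and thus contains a zero of $\delta$ by Proposition~\ref{prop:coset}.
So $y(\mu^w)$ is unbounded, and by~\eqref{eq:y} this remains true for words whose length is a multiple of $k$.
Therefore the increasing open sets $\{Q^m\varphi<1\}$ cover $\mathcal{P}$.
By compactness, $\lambda':=\max Q^m\varphi<1$ for some $m$.
It follows that $Q^m\varphi\le\max\{\lambda,\lambda'\}\varphi$ everywhere.
Consequently $\E\varphi(\mu_{jk})\le C_1\ell^{-2\rho jk}$ for some $C_1,\rho>0$ independent of the source.

For $jk\le n<(j+1)k$, the inequality $y(\mu_n)<N^\rho$ implies $\varphi(\mu_{jk})\ge\min\{1,y_0/(N^\rho+c)\}$.
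Markov's inequality gives the result.
\end{IEEEproof}

\section{Speed of polarization}\label{sec:speed}
\begin{definition}[Exponents]
The exponents of $G$ for channel coding and for source coding are
\[
\Ec(G):=\lim_{n\to\infty}\frac1n\E\log_\ell\Dc(B_1\dotsm B_n),\qquad
\Es(G):=\lim_{n\to\infty}\frac1n\E\log_\ell\Ds(B_1\dotsm B_n).
\]
\end{definition}
By Lemma~\ref{lem:super} and Fekete's lemma, the limits exist and equal the suprema over $n$.
By Lemma~\ref{lem:nec}, both are positive when $G$ is multilevel polarizing.
For a polarizing matrix over $\mathbb{F}_q$, all subgroups $K^w_{J,L}$ involved are $0$ or $\mathbb{F}_q$.
The partial distances are then multiplicative, and the exponents are those of~\cite{mt}.

\begin{theorem}\label{thm:speed}
Let $G$ be multilevel polarizing, and let $\bc,\bs>0$.
Let $\mathcal{E}_n$ be the event that some stable subgroup $K$ satisfies
\begin{equation}\label{eq:good}
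Z^K(\mu_n)\le2^{-N^{\bc}}\quad\text{and}\quad T^K(\mu_n)\le2^{-N^{\bs}}.
\end{equation}
\begin{itemize}
\item[(a)] If $\bc<\Ec(G)$ and $\bs<\Es(G)$, there are $C,\rho>0$ such that $\Pr(\mathcal{E}_n)\ge1-CN^{-\rho}$ for every source and every $n$.
\item[(b)] If $\bc>\Ec(G)$ or $\bs>\Es(G)$, there is a channel for which $\Pr(\mathcal{E}_n)$ does not tend to $1$.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
Part (b) is proved in Appendix~\ref{app:conv}.
For (a), choose $k$ and $\gamma\in(0,1)$ such that
\[
(1-\gamma)\E\log_\ell\Dc(B_1\dotsm B_k)>k\bc,\qquad
(1-\gamma)\E\log_\ell\Ds(B_1\dotsm B_k)>k\bs.
\]
Put $j:=\lfloor(1-\gamma)n/k\rfloor$ and $n_0:=n-jk\ge\gamma n$.
Let $\rho_0$ be the exponent in Lemma~\ref{lem:rough}.
Except with probability $O(N^{-\gamma\rho_0})$, there is a stable $K_0$ for which $Z^{K_0}(\mu_{n_0})$ and $T^{K_0}(\mu_{n_0})$ are at most $q^{-N^{\gamma\rho_0}}$.

Divide the remaining letters into words $w_1,\dotsc,w_j$ of length $k$.
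Put $K_i:=K_{i-1}^{w_i}$ and $z_i:=-\log Z^{K_i}(\mu_{n_0+ik})$.
By~\eqref{eq:rec}, $z_i\ge\Dc(w_i)z_{i-1}-2\ell^k$.
Since $\Dc\ge1$, for large $n$ we get
\[
z_j\ge(z_0-2\ell^kj)\prod_{i=1}^j\Dc(w_i)\ge\prod_{i=1}^j\Dc(w_i).
\]
The variables $\log_\ell\Dc(w_i)$ are independent, identically distributed and bounded.
By Hoeffding's inequality, the product is at least $N^{\bc}$ except with probability exponentially small in $n$.
The same argument applies to $T^{K_i}$ with $\Ds$.
Thus $K_j$ satisfies~\eqref{eq:good} with the required probability.
Small $n$ are covered by enlarging $C$.
\end{IEEEproof}

If $G$ polarizes every source, Theorem~\ref{thm:speed} and~\eqref{eq:HZT} show that
\[
\Pr\bigl(2^{-N^{\bc}}<H_n<1-2^{-N^{\bs}}\bigr)=O(N^{-\rho})
\]
for some $\rho>0$, whenever $0<\bc<\Ec(G)$ and $0<\bs<\Es(G)$.

In the multilevel case, codes are constructed as in~\cite{sp,nt}.
At each index satisfying~\eqref{eq:good}, the coset of the input modulo $K$ carries information, and all the rest is frozen to shared random values.
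Given the previous inputs, this coset is decoded with error probability at most $qZ^K$.
By~\eqref{eq:HZT}, the rate is at least $1-H(\mu)-O(N^{-\rho})$, and the block error probability under successive cancellation is at most $qN2^{-N^{\bc}}$.

\section{Kernels in standard form}\label{sec:standard}
An additive kernel is in \emph{standard form} if $x=G(u)$ is given by $x_j=u_j+\sum_{i>j}G_{ij}(u_i)$ with endomorphisms $G_{ij}$ of $A$.
If $G$ is not the identity, let $i_*$ be the largest $i$ for which some $G_{ij}$ is non-zero.

\begin{corollary}\label{cor:standard}
Let $G$ be in standard form and different from the identity.
\begin{itemize}
\item[(a)] A subgroup is stable if and only if every $G_{ij}$ maps it into itself.
\item[(b)] Every source is polarized by $G$ if and only if $0$ and $A$ are the only such subgroups.
\item[(c)] If some $G_{i_*j}$ is an automorphism of $A$, then $G$ is multilevel polarizing.
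\end{itemize}
\end{corollary}
\begin{IEEEproof}
(a) If all $G_{ij}$ preserve $K$, then $G(K^\ell)=K^\ell$, so that $K^{(i)}=K$.
Conversely, let $K$ be stable.
The last $\ell-i$ coordinates parametrize $C_i$, and $|C_i\cap K^\ell|=|K|^{\ell-i}$ by~\eqref{eq:order}.
Hence an element of $C_i$ whose last $\ell-i$ coordinates are in $K$ lies in $K^\ell$.
Applying this to $G(u)$, where $u_i\in K$ and the other entries of $u$ are zero, gives $G_{ij}(u_i)\in K$.

(b) We must verify (m3) when only $0$ and $A$ are stable.
Let $K^{[i]}\subseteq K^{(i)}$ be the sum of the $\ell$ subgroups $[0,\dotsc,0,K,0,\dotsc,0]_i$, and define $K^{[w]}$ by iteration.
Then $0^w_{\{j\},A}\subseteq A^{[w]}$ for all $j$.
An element $x=G(u)$ of $C_{i_*}$ satisfies
\begin{equation}\label{eq:row}
x_{i_*}=u_{i_*},\qquad x_j=G_{i_*j}(u_{i_*})\quad(j<i_*).
\end{equation}
Hence $A^{[i_*]}\subseteq\bigcap_j\ker G_{i_*j}\ne A$.
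Among the groups $A^{[w]}$, choose one of least order and call it $K$.
Then $|K^{(i)}|\ge|K^{[i]}|\ge|K|$ for every $i$.
By~\eqref{eq:order}, $K^{(i)}=K^{[i]}$, and this group is again of least order.
By induction, $K$ is stable.
Since $K\ne A$, we get $K=0$, and so $\Dc(0,w)\ge2$.

(c) Let $K$ be stable.
If $u_{i_*}\notin K$ in~\eqref{eq:row}, then at least two coordinates of $x$ lie outside $K$.
Hence $\Dc(K,i_*)\ge2$.
\end{IEEEproof}

An invertible matrix over $\mathbb{F}_q$ and its standard form $\bar G$ generate the same process $H_n$ for every source~\cite[Section~IV]{mt}.
The subgroups preserved by the entries of $\bar G$ are the subspaces of $\mathbb{F}_q$ over the subfield $\mathbb{F}_p(\bar G)$ generated by those entries.
Thus (b) gives the theorem of Mori and Tanaka.
By (c) and (m2), the matrix is multilevel polarizing as soon as $\bar G$ is not the identity, so that Theorem~\ref{thm:speed} applies with no assumption on $\mathbb{F}_p(\bar G)$.
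Part (c) also covers Ar{\i}kan's kernel over every finite Abelian group.

\section{Non-additive kernels}\label{sec:nonadd}
For additive kernels, polarization is decided by subgroups and distances, and is always fast when it occurs.
Nasser suggested that an extension of his ergodic theory of binary operations might characterize all polarizing kernels~\cite{nasser}.
The next theorem shows what such a characterization has to account for.

\begin{theorem}\label{thm:nonadd}
Let $P$ be a non-zero polynomial with integer coefficients and $P(0)=P(1)=0$.
There is a kernel $G_P$ over an alphabet $\{0,1\}^m$ with the following properties.
\begin{itemize}
\item[(a)] For every source, $H_\infty$ is almost surely a root of $P$.
\item[(b)] For every root $\alpha\in[0,1]$ of $P$, there is a channel with $H_n=\alpha$ for all $n$.
\item[(c)] If $P'(0)=0$, there is a channel with $0<H_0<1$ for which $H_n\ge H_0/(n+1)$ holds for all $n$ and all $B_1,\dotsc,B_n$.
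\end{itemize}
In particular, $G_P$ polarizes every source if and only if $P$ has no root in $(0,1)$.
\end{theorem}

For $P(x)=x(1-x)(x^2+x-1)$, the polarization levels are exactly $0$, $(\sqrt5-1)/2$ and $1$.
For $P(x)=x^2(1-x)$, every source is polarized, but for the channel in (c) no entropy falls below a constant multiple of $1/\log N$.

\subsection{Construction}
We use four bijections on bits, called \emph{gates}.
When a gate is applied to independent binary sources, each output is regarded as a source whose side information consists of all the original side information and the earlier outputs of that gate.
Each gate turns binary erasure channels (BECs) into BECs, as follows.
\[
\begin{array}{lll}
\text{gate}&\text{action on bits}&\text{action on erasure probabilities}\\ \hline
\text{copy}&x\mapsto x&e\mapsto e\\
\text{masking}&(x_0,x_1)\mapsto(x_0,x_0+x_1)&(e,e')\mapsto(e,e')\\
\text{Ar{\i}kan}&(x_0,x_1)\mapsto(x_0+x_1,x_1)&(e,e')\mapsto(e+e'-ee',\,ee')\\
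\text{Fredkin}&(c,x_0,x_1)\mapsto(c,x_c,x_{1-c})&(e'',e,e')\mapsto\bigl(e'',\frac{e+e'}2,\frac{e+e'}2\bigr)
\end{array}
\]
The bit $c$ is the \emph{control}.
The idea is that a Fredkin gate undoes the polarization produced by Ar{\i}kan gates.

We first build a layered circuit of copy, Ar{\i}kan and Fredkin gates on $W$ wires, where $W$ is a sufficiently large power of two.
Controls are not counted as wires.
When every wire starts with erasure probability $x$, each wire carries a polynomial in $x$ after each layer, and the mean of these polynomials over the wires is $x$.

Since $P(0)=P(1)=0$, we can write $P(x)=\sum_{k=1}^{M}(x^{d_k}-x^{d_k'})$ with positive exponents.
By adding terms $x-x$, we make $M$ a power of two.
A chain of $d-1$ Ar{\i}kan gates on $d$ wires produces $x^d$.
A butterfly network of Fredkin gates replaces $M$ values by their mean.
We thus obtain two wires whose polynomials differ by $P/M$.
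We also put an Ar{\i}kan gate in the first layer, on spare wires if necessary.
The circuit ends with a butterfly network on all $W$ wires, so that every final output is $x$.

Next we label all inputs and outputs of gates by \emph{slots}.
Each wire segment between two consecutive layers is a slot, and labels the output and the input which it connects.
One further slot $r$ labels the inputs of the first layer, the outputs of the last layer, and all control inputs and control outputs.
Let $f_s$ be the polynomial of slot $s$, with $f_r(x)=x$, and let $m$ be the number of slots.
There are slots $a$ and $b$ such that
\begin{equation}\label{eq:slots}
f_a-f_b=P/M,\qquad\frac1m\sum_sf_s(x)=x.
\end{equation}
We add the following gates, where an arrow leads from input labels to output labels:
\begin{itemize}
\item a copy gate $a\to b$ and a copy gate $b\to a$;
\item a masking gate $(s,s')\to(s,s')$ for every ordered pair of slots, including $s=s'$;
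\item a pair of copy gates $s\to s$ for every slot $s$.
\end{itemize}

Let $\ell$ be the total number of outputs.
Number them $0,\dotsc,\ell-1$, gate by gate and in order within each gate, and let $s_i$ be the label of output $i$.
Every slot labels as many inputs as outputs.
We can therefore number the inputs so that input $i$ also has label $s_i$.
We do so in such a way that, in each pair of copy gates $s\to s$, one gate leads from input $i+1$ to output $i$ and the other from input $i$ to output $i+1$.

A symbol in $\{0,1\}^m$ consists of one bit for each slot.
Given $X_0^{\ell-1}$, feed the bit in slot $s_i$ of $X_i$ to input $i$, and replace it by output $i$.
Call the resulting symbol $U_i$.
The map $X_0^{\ell-1}\mapsto U_0^{\ell-1}$ is a bijection, and $G_P$ is its inverse.

\subsection{Proof of Theorem~\ref{thm:nonadd}}
A \emph{product source} consists of independent binary sources $\nu_s$, one for each slot.
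For a product source $\mu$, distinct gates act on independent bits, and the untouched bits are independent of all of these.
Hence $\mu^{(i)}$ is the product source obtained from $\mu$ by replacing the single factor $\nu_{s_i}$ with the source at output $i$.
In particular, the product sources form an invariant set, and so do the products of BECs.
The entropy of a product of BECs is the mean of its erasure probabilities $e_s$.

For a root $\alpha\in[0,1]$, the product of BECs with $e_s=f_s(\alpha)$ is fixed by every transform.
It has entropy $\alpha$ by~\eqref{eq:slots}.
This proves (b).

For (a), it suffices by Lemma~\ref{lem:min}(b) to show that $P(H(\mathcal{M}))=0$ for every minimal set $\mathcal{M}$ with $H(\mathcal{M})>0$.
If $i$ is the first output of the pair of copy gates for slot $s$, then $U_i$ is $X_i$ with slot $s$ taken from $X_{i+1}$, and $U_0^{i-1}$ involves neither symbol.
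So, for any source, this transform makes slot $s$ an independent factor and preserves the joint source of the other slots.
Doing this for each slot in turn gives a product source.
Hence $\mathcal{M}$ consists of product sources.

Let $\psi$ be a continuous function of a binary source, and put $\Psi(\mu):=\sum_s\psi(\nu_s)$.
Since input $i$ and output $i$ have the same label,
\begin{equation}\label{eq:balance}
\sum_i\bigl(\Psi(\mu^{(i)})-\Psi(\mu)\bigr)=\sum_{\text{gates}}\Bigl(\sum_{\text{outputs}}\psi-\sum_{\text{inputs}}\psi\Bigr).
\end{equation}
If the terms on the right are always non-negative, or always non-positive, then $\Psi$ is constant on $\mathcal{M}$ by Lemma~\ref{lem:min}(a).
In that case every term vanishes on $\mathcal{M}$.

First let $\psi$ be the unconditional entropy of the bit.
The terms are non-negative by subadditivity.
The term of a masking gate vanishes only if its first input is constant or its second input is uniform.
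As $H(\mathcal{M})>0$, some slot is not constant at each point of $\mathcal{M}$.
Hence all slots are uniform.

Next let $\psi:=\E z$ be the Bhattacharyya parameter, where $z:=2\sqrt{p(0)p(1)}$.
The copy, masking and Fredkin gates contribute zero to~\eqref{eq:balance}.
The outputs of an Ar{\i}kan gate have parameters $\E\sqrt{z^2+z'^2-z^2z'^2}$ and $\E zz'$, where $z$ and $z'$ belong to the two inputs.
As in~\cite{arikan}, its term is non-positive, because
\[
(z+z'-zz')^2-(z^2+z'^2-z^2z'^2)=2zz'(1-z)(1-z').
\]
For the Ar{\i}kan gate in the first layer, $z$ and $z'$ are independent and both come from $\nu_r$.
Its term vanishes only if $z\in\{0,1\}$ almost surely.
Hence $\nu_r$ is a BEC at every point of $\mathcal{M}$.

Starting from any point of $\mathcal{M}$ and applying the transforms of the circuit layer by layer, we turn every factor into a BEC.
Therefore $\mathcal{M}$ consists of products of BECs.
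A transform alters at most one of the $e_s$, and their mean is constant on $\mathcal{M}$.
So no transform alters any of them.
This forces $e_s=f_s(e_r)$ for all $s$, and also $e_a=e_b$.
By~\eqref{eq:slots}, $H(\mathcal{M})=e_r$ and $P(e_r)=0$, which proves (a).

For (c), put $v_s:=f_s'(0)$.
These derivatives transform as $(v,v')\mapsto(v+v',0)$ at an Ar{\i}kan gate, and in the same way as erasure probabilities at the other gates.
This includes the added gates, since $P'(0)=0$ gives $v_a=v_b$.
The $v_s$ lie in $[0,W]$ and have mean $1$.

Suppose that a product of BECs has $e_s\ge\lambda v_s$ for all $s$, where $0<\lambda\le1/(2W)$.
All gates are monotone in the erasure probabilities, and
\[
\lambda v+\lambda v'-\lambda^2vv'\ge\lambda(1-W\lambda)(v+v').
\]
Hence $e_s\ge\lambda(1-W\lambda)v_s$ holds for all $s$ after any transform.
The numbers $\lambda_n:=1/(2W(n+1))$ satisfy $\lambda_n(1-W\lambda_n)\ge\lambda_{n+1}$.
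The channel with $e_s=\lambda_0v_s$ therefore has $H_0=\lambda_0$ and $H_n\ge\lambda_n=H_0/(n+1)$.
This proves (c).

\section{Summary}\label{sec:sum}
An additive kernel over a finite Abelian group is multilevel polarizing exactly when some word has partial distance at least two relative to all stable subgroups.
It polarizes every source exactly when, in addition, the only stable subgroups are $0$ and $A$.
In both cases the unpolarized fraction is polynomially small, and the optimal exponents of the accuracy are $\Ec(G)$ and $\Es(G)$.
The degree $\rho$ of the polynomial decay comes from compactness, and is not evaluated here.
Without additivity, polarization can be logarithmically slow, and its occurrence can depend on the real roots of a prescribed integer polynomial.
We have not obtained a finite criterion for all non-additive kernels, and we do not know whether that problem is decidable.

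\appendices

\section{Proof of Lemma~\ref{lem:ZT}}\label{app:ZT}
Let $\bar p$ be the distribution on $A/K$ induced by $p$.
Then $H(p)\le\log|K|+H(\bar p)$.
By Jensen's inequality and the subadditivity of the square root,
\[
H(\bar p)\le2\log\sum_{c\in A/K}\sqrt{\bar p(c)}\le\log\Bigl(1+\sum_{d\notin K}\sum_x\sqrt{p(x)p(x+d)}\Bigr).
\]
On the other hand, $\max_xp(x)\le|K|^{-1}+\frac12\|p-p_K\|_1$, so that
\[
\log|K|-H(p)\le\log\bigl(|K|\max_xp(x)\bigr)\le\log\bigl(1+\tfrac q2\|p-p_K\|_1\bigr).
\]
Using $\log(1+x)\le2x$ for $x\ge0$ and taking expectations, we obtain~\eqref{eq:HZT}.

Let $p_j$ be the a posteriori distribution of $X_j$, and let $f(x):=\prod_jp_j(x_j)$.
For a real function $g$ on $A^N$, a coset $c$ of $C_w$ and $u\in A$, put
\[
\Phi g(c,u):=\sum_{x\in c,\ F_w(x)=u}g(x).
\]
By~\eqref{eq:synth} and the subadditivity of the square root,
\begin{align*}
Z_d(\mu^w)&=\E\sum_{c,u}\sqrt{\Phi f(c,u)\,\Phi f(c,u+d)}\\
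&\le\sum_{z\in C_w,\,F_w(z)=d}\E\sum_x\sqrt{f(x)f(x+z)}
=\sum_{z\in C_w,\,F_w(z)=d}\ \prod_jZ_{z_j}(\mu).
\end{align*}
Let $d\notin K^w$.
For each $z$ in the sum, the set $J:=\{j\mid z_j\notin K\}$ satisfies $d\in K^w_{J,A}$, and hence $|J|\ge\Dc(w)$.
There are at most $q^N$ terms, which gives the first inequality of~\eqref{eq:rec}.

Let $\Pi$ denote averaging over translations of $u$ by $K^w$.
Then $T^{K^w}(\mu^w)=\frac12\E\|(1-\Pi)\Phi f\|_1$.
Expand $f=\sum_Jg_J$, where $g_J$ has the factor $p_j-(p_j)_K$ at positions $j\in J$ and the factor $(p_j)_K$ elsewhere.
The function $g_J$ is invariant under translation by any $z\in K^N$ which vanishes on $J$.
Taking such $z$ in $C_w$, we see that $\Phi g_J$ is invariant under translation of $u$ by $K^w_{J,0}$.
Hence $(1-\Pi)\Phi g_J=0$ whenever $|J|<\Ds(w)$.
Neither $\Phi$ nor $\Pi$ increases the $L_1$ norm, so that
\[
T^{K^w}(\mu^w)\le\sum_{|J|\ge\Ds(w)}\E\|g_J\|_1=\sum_{|J|\ge\Ds(w)}\bigl(2T^K(\mu)\bigr)^{|J|}\le4^NT^K(\mu)^{\Ds(w)}.
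\]
This gives the second inequality of~\eqref{eq:rec}.

\section{Proof of Theorem~\ref{thm:speed}(b)}\label{app:conv}
Suppose that $\Pr(\mathcal{E}_n)\to1$ for every channel.
Consider the $(K,L,\epsilon)$-erasure channel $\mu$ and the random subgroup $R$ of Section~\ref{sec:nec}.
We have $Z_d(\mu^w)=\Pr(d\in R)$.
Moreover, if $K'\not\subseteq R$, then $|R+K'|\ge2|R|$.
Hence every subgroup $K'$ satisfies
\begin{equation}\label{eq:R}
\Pr(R\not\subseteq K')\le qZ^{K'}(\mu^w),\qquad\Pr(K'\not\subseteq R)\le2T^{K'}(\mu^w).
\end{equation}
Let $n$ be large, and let $w$ be a word for which~\eqref{eq:good} holds with a subgroup $K'$.
Then $\Pr(R=K')\ge1/2$ by~\eqref{eq:R}.
If $K'\ne K^w$, it follows that $\Pr(R\ne K^w)\ge1/2$.
By~\eqref{eq:test} and Markov's inequality, this occurs for at most a fraction $2\epsilon/\log2$ of the words.
If $K'=K^w$, then~\eqref{eq:test2} and~\eqref{eq:R} give
\[
\epsilon^{\Dc(K,w)}\le q\,2^{-N^{\bc}}\quad\text{for }L=A,\qquad
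\epsilon^{\Ds(K,w)}\le2\cdot2^{-N^{\bs}}\quad\text{for }L=0.
\]
Now take a union bound over the finitely many pairs $(K,L)$.
For some $c_\epsilon>0$, a fraction $1-O(\epsilon)-o(1)$ of the words satisfy $\Dc(w)\ge c_\epsilon N^{\bc}$ and $\Ds(w)\ge c_\epsilon N^{\bs}$.
Since both distances are always at least $1$, we get $\Ec(G)\ge(1-O(\epsilon))\bc$ and $\Es(G)\ge(1-O(\epsilon))\bs$.
Letting $\epsilon\to0$ gives $\bc\le\Ec(G)$ and $\bs\le\Es(G)$.

\end{document}
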